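\documentclass[reqno,12pt]{amsart}
\usepackage{esint,amsmath,amssymb,amsfonts}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}
\usepackage[left=1.2in,right=1.2in,bottom=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\substep}[1]{\vspace{1ex}\noindent\textbf{#1}}

\begin{document}

\title[Dimension drop via a subharmonic test function]{Dimension drop for harmonic
measure via a subharmonic test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^{n+1}$ be a compact $s$-Ahlfors regular set with $\beta_2\ge\delta_0$
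at all points and scales. We give a short proof of the theorem of Cai and Tolsa that
the harmonic measure of $\R^{n+1}\setminus E$ has dimension less than $s$ when
$n-c\delta_0^2<s\le n$, and we show that one can take $c=1/2$. The argument also gives
their planar theorem under bilateral non-flatness. It consists in testing harmonic
measure against one explicit subharmonic function, centered at a point where a ball
touches $E$. No singular integral estimates or compactness arguments are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The dimension $\dim\omega$ of the harmonic measure of a domain
$\Omega\subset\R^{n+1}$ is the infimum of the Hausdorff dimensions of the Borel sets
that carry $\omega$. It does not depend on the pole. In the plane it equals $1$ for
simply connected domains, by Makarov \cite{M85}, and never exceeds $1$, by Jones and
Wolff \cite{JW88}. For $n\ge2$ it stays a definite amount below $n+1$, by Bourgain
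\cite{B87}, but can exceed $n$, by Wolff \cite{W95}. One speaks of \emph{dimension
drop} when $\dim\omega$ is smaller than the dimension of $\partial\Omega$. For Cantor
sets this goes back to Carleson \cite{C85}; see also Batakis \cite{B96}.

We consider boundaries with no self-similar structure. A compact set
$E\subset\R^{n+1}$ of positive diameter is \emph{$(s,C_0)$-Ahlfors regular} if the
measure $\mu=\mathcal H^s|_E$ satisfies
\begin{equation}\label{eq:AR}
C_0^{-1}r^s\le\mu(B(x,r))\le C_0r^s,\qquad x\in E,\quad 0<r<\diam E.
\end{equation}
Azzam \cite{A20} proved dimension drop for such boundaries when $n<s<n+1$, and for
uniformly non-flat ones when $s\le n$ is close enough to $n$. Tolsa \cite{T24} proved
it for subsets of a line in the plane when $1/2\le s<1$. Regularity alone is not
enough for $s<n$. David, Jeznach and Julia \cite{DJJ23} found planar examples with
$\omega\approx\mu$ for small $s$, and Cai, Jeznach and Tolsa \cite{CJT26} found them
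for every $s\in(0,1)$.

It therefore matters how the admissible range of $s$ depends on the non-flatness.
Azzam's threshold comes from a compactness argument. Pathak \cite{P26} obtained an
explicit one for $n\ge2$, with exponential dependence on the non-flatness parameter.
Cai and Tolsa \cite{CT26} obtained a quadratic one, using a deep theorem of Tolsa that
bounds Jones' square function of a measure in terms of its Riesz transform. The
purpose of this paper is to prove the two theorems of \cite{CT26} by elementary
potential theory.

\subsection{Statement of main results}
From now on $n\ge1$, the set $E\subset\R^{n+1}$ is compact and $(s,C_0)$-Ahlfors
regular, and $\omega$ is the harmonic measure of the domain
$\Omega=\R^{n+1}\setminus E$ with pole at infinity. For $1\le p<\infty$ put
\[
\beta_p(x,r)=\inf_L\left(\fint_{B(x,r)}
\Big(\frac{\dist(y,L)}{r}\Big)^p\,d\mu(y)\right)^{1/p},
\]
where $L$ ranges over the affine $n$-planes.

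\begin{theorem}\label{thm:main}
Let $1\le p<\infty$ and $\delta_0>0$. Assume that $\beta_p(x,r)\ge\delta_0$ for all
$x\in E$ and $0<r<\diam E$. If
\[
n-\frac{\delta_0^p}{1+\delta_0^p}<s\le n,
\]
then $\dim\omega<s$. In particular, $\dim\omega<s$ if $s\in(n-\frac12\delta_0^p,n]$.
\end{theorem}

The case $p=2$ is \cite[Theorem 1.1]{CT26}. In the second theorem, holes also count as
non-flatness.

\begin{theorem}\label{thm:bilateral}
There is $c=c(n,C_0)>0$ with the following property. Let $\delta_0>0$, and assume that
\begin{equation}\label{eq:bilateral}
\sup_{y\in E\cap B(x,r)}\dist(y,L)+\sup_{z\in L\cap B(x,r)}\dist(z,E)\ge\delta_0r
\end{equation}
for all $x\in E$, all $0<r<\diam E$ and all $n$-planes $L$ through $x$. If
$s\in(n-c\delta_0^{n+1},n]$, then $\dim\omega<s$. In the plane the threshold is thus
$1-c\delta_0^2$.
\end{theorem}

\begin{remark}
In \cite{CT26}, $r\beta_\infty(x,r)$ and $r\beta_{\rm hole}(x,r)$ are the infima over
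$L$ of the two terms on the left of \eqref{eq:bilateral}. Hence the hypothesis
$\beta_\infty+\beta_{\rm hole}\ge\delta_0$ implies \eqref{eq:bilateral}, and the case
$n=1$ of Theorem~\ref{thm:bilateral} contains \cite[Theorem 1.2]{CT26}. For $n\ge2$,
\cite[Remark 1.4]{CT26} indicates that the methods of that paper lead to any exponent
larger than $n$ in place of our $n+1$. We do not recover that refinement.
\end{remark}

\textbf{Novelty and comparison with earlier work.}
\begin{itemize}
\item \textbf{The threshold.} The constant in \cite[Theorem 1.1]{CT26} depends on $n$
and on the capacity density constant of $\Omega$. Here it is $1/2$, and the threshold
is linear in $\beta_1$.
\item \textbf{The proof.} One Laplacian computation replaces the Riesz transform
theorem and the averaging over generations in \cite{CT26}. In the planar case it also
replaces the compactness argument, the change of pole formula and the comparison of
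$\beta_\infty$ with $\beta_2$.
\item \textbf{Borrowed ideas.} Working at a touching point, where the normal
component of the Riesz kernel has essentially one sign, is a known device. It goes
back at least to Vihtil\"a \cite{V96}, and touching points are used for this problem
by Azzam \cite{A20} and Pathak \cite{P26}. The closest argument to ours is Pathak's,
which adds up the normal field of $\omega$ over annuli around such a point. The sums
$\sum\omega(Q)^{1/2}\mu(Q)^{1/2}$ in Section~\ref{sec:main} come from
\cite{B87,B96,A20}. The two cases in Section~\ref{sec:bilateral}, and the passage to
the edge of a hole, follow \cite{CT26}. What we add is the test function
\eqref{eq:phi} and the linear inequality that it yields.
\end{itemize}

\subsection{Main ideas of proof}
Let $v$ be a unit vector. For $n-1<s\le n$, set
\begin{equation}\label{eq:phi}
\lambda=\frac{n-s}{s+1-n},\qquad
\phi(y)=\frac{\lambda}{s\,|y|^s}-\frac{y\cdot v}{(s+1)|y|^{s+1}}
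=\int_{|y|}^\infty\Big(\lambda-\frac{y\cdot v}{t}\Big)\frac{dt}{t^{s+1}}.
\end{equation}
The number $\lambda$ is the smallest one for which $\phi$ is subharmonic away from the
origin. Since $\omega$ is the Laplacian of a nonnegative function, the integral of
$\phi$ against $\omega$ over an annulus is nonnegative, up to error terms from the two
ends of the annulus.

Now place the origin at a point where a ball in $\Omega$ touches $E$, and let $v$ be
the outer normal of that ball. Up to second order, $y\cdot v$ is then the distance from
$y\in E$ to the tangent plane. So the mean of $y\cdot v/t$ over $E\cap B(0,t)$ is at
least $\delta_0^p$, up to a small error. If $\delta_0^p>\lambda$, every scale makes a
negative contribution to the integral of $\phi$ against $\mu$, and enough scales
outweigh the error terms. The regularity constant affects only how many scales are
needed, which is why it does not enter the threshold.

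In this way we find, in every ball centered on $E$, a Lipschitz function whose
integrals against $\omega$ and $\mu$ have opposite signs. A standard iteration turns
this into dimension drop.

\section{Preliminaries}

\subsection{Notations}
Balls are open. We assume throughout that $n-\frac12\le s\le n$, so that
$0\le\lambda\le1$; the hypotheses of both theorems will place $s$ in this range. The
letter $C$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $n$
and $C_0$. In particular they are uniform in $s$. We write $\Lip f$ for the Lipschitz
constant of $f$. For $x\in E$, a unit vector $v$ and $t>0$, let
\[
b_{x,v}(t)=\fint_{B(x,t)}\frac{|(y-x)\cdot v|}{t}\,d\mu(y).
\]

\subsection{The Green function}
We use the following classical facts; see \cite{AG01,L72,R95}. Polar sets have
Hausdorff dimension at most $n-1$, so they are $\mu$-null and $E$ is not polar. The
measure $\omega$ is the equilibrium probability measure of $E$, and it has the same
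null sets in $E$ as harmonic measure with a finite pole. Let $U$ be its Newtonian
potential (logarithmic if $n=1$), normalized by $-\Delta U=\omega$. By Frostman's
theorem there is a constant $V$ such that $U\le V$ everywhere and $U=V$ on $E$ outside
a polar set. Thus $G=V-U$ is subharmonic, and
\begin{equation}\label{eq:G}
G\ge0,\qquad G=0\quad\mu\text{-a.e.},\qquad
\int g\,d\omega=\int G\,\Delta g\,dy\quad\text{for }g\in C_c^\infty(\R^{n+1}).
\end{equation}
We need one standard estimate, and include its proof.

\begin{lemma}\label{lem:green}
If $x\in E$ and $0<2r<\diam E$, then
$\int_{B(x,r)}G\,dy\lesssim r^2\,\omega(B(x,3r))$.
\end{lemma}

\begin{proof}
Jensen's formula states that
\[
\fint_{\partial B(z,t)}G=G(z)+\frac1{\mathcal H^n(\mathbb S^n)}
\int_0^t\omega(B(z,u))\,\frac{du}{u^n}.
\]
Therefore, for $\mu$-a.e.\ $z\in B(x,r)$,
\[
\int_{B(x,r)}G\,dy\le\int_{B(z,2r)}G\,dy
\lesssim r^{n+1}\int_0^{2r}\omega(B(z,u))\,\frac{du}{u^n}.
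\]
Average this over $z\in B(x,r)$ with respect to $\mu$. For $u<2r$, Fubini's theorem
and \eqref{eq:AR} give
\[
\fint_{B(x,r)}\omega(B(z,u))\,d\mu(z)
\le\int_{B(x,3r)}\frac{\mu(B(y,u))}{\mu(B(x,r))}\,d\omega(y)
\lesssim\frac{u^s}{r^s}\,\omega(B(x,3r)).
\]
Since $\int_0^{2r}u^{s-n}\,du\lesssim r^{s+1-n}$, the lemma follows.
\end{proof}

\subsection{The dyadic lattice}
By \cite[Theorem 2.1]{KRS12}, there are absolute constants $0<a<1<A$ and Borel
partitions $\D_k$ of $E$, $k\in\mathbb Z$, such that $\D_{k+1}$ refines $\D_k$ and each
$Q\in\D_k$ contains a point $z_Q$ with
\[
E\cap B(z_Q,a\ell(Q))\subset Q\subset B(z_Q,A\ell(Q)),\qquad\ell(Q):=4^{-k}.
\]
Fix $k_0$ with $A4^{-k_0}<\diam E$. Then $\mu(Q)\approx\ell(Q)^s$ for $Q\in\D_k$,
$k\ge k_0$. For $Q\in\D_k$ we write $\D_m(Q)=\{P\in\D_{k+m}:P\subset Q\}$.

\subsection{Touching balls}
We call $(x,v,R)$ a \emph{touching triple} if $x\in E$, $|v|=1$, $0<R<\frac1{10}\diam E$,
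and $B(x-Rv,R)$ does not meet $E$. In that case
$2R\,(y-x)\cdot v\ge-|y-x|^2$ for $y\in E$, and so
\begin{equation}\label{eq:touch}
(y-x)\cdot v\ge|(y-x)\cdot v|-\frac{|y-x|^2}{R},\qquad y\in E.
\end{equation}
Any point $z$ with $0<\dist(z,E)<\frac1{10}\diam E$ produces such a triple: take a
point $x\in E$ nearest to $z$, and put $R=|x-z|$ and $v=(x-z)/R$.

\begin{lemma}\label{lem:touch}
For $x_0\in E$ and $0<\rho<\diam E$ there is a touching triple $(x,v,R)$ with
$R\approx\rho$ and $B(x,8R)\subset B(x_0,\rho)$.
\end{lemma}

\begin{proof}
Let $0<\sigma<1/10$. By \eqref{eq:AR}, the set $E\cap B(x_0,\rho/5)$ is covered by
$C\sigma^{-s}$ balls of radius $\sigma\rho$. Its $\sigma\rho$-neighborhood therefore
has volume at most $C\sigma\rho^{n+1}$. For $\sigma=\sigma(n,C_0)$ small, it follows
that some $z\in B(x_0,\rho/10)$ satisfies $\sigma\rho\le\dist(z,E)<\rho/10$. Take the
triple produced by $z$.
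\end{proof}

\section{Existence of a separating function}

We say that a Lipschitz function $f:\R^{n+1}\to\R$ is \emph{separating} for a ball $B$
if it vanishes outside $B$ and
\[
\int f\,d\omega\ge0,\qquad\int f\,d\mu\le-1.
\]
Both theorems rest on the next proposition.

\begin{proposition}\label{prop:key}
There is $\Lambda=\Lambda(n,C_0)>0$ such that the following holds. Let $(x,v,R)$ be a
touching triple, let $\varepsilon>0$, and put $r=\exp(-\Lambda/\varepsilon)R$. If
\[
b_{x,v}(t)\ge\lambda+\varepsilon\qquad\text{for all }t\in[r,R],
\]
then $B(x,7R)$ has a separating function $f$ with $\Lip f\lesssim r^{-s-1}$.
\end{proposition}

\begin{proof}
Assume that $x=0$, write $B_t=B(0,t)$, and let $\phi$ be as in \eqref{eq:phi}.

\substep{Step 1: The integral against $\omega$.}
In $\R^{n+1}\setminus\{0\}$ we have
\[
\Delta\frac1{|y|^s}=\frac{s(s+1-n)}{|y|^{s+2}},\qquad
\Delta\frac{y\cdot v}{|y|^{s+1}}=-(s+1)(n-s)\frac{y\cdot v}{|y|^{s+3}}.
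\]
By the choice of $\lambda$,
\begin{equation}\label{eq:sub}
\Delta\phi(y)=(n-s)\,\frac{|y|+y\cdot v}{|y|^{s+3}}\ge0.
\end{equation}
Take a smooth cutoff $0\le\chi\le1$ that equals $1$ for $r\le|y|\le R$, vanishes for
$|y|\le r/2$ and for $|y|\ge2R$, and satisfies $|\nabla^k\chi(y)|\lesssim|y|^{-k}$ for
$k=1,2$. Since $|\nabla^k\phi(y)|\lesssim|y|^{-s-k}$ for $k=0,1$, \eqref{eq:sub} gives
\[
\Delta(\chi\phi)\ge-Cr^{-s-2}\one_{B_r}-CR^{-s-2}\one_{B_{2R}}.
\]
By \eqref{eq:G} and Lemma~\ref{lem:green}, there is $C_1=C_1(n,C_0)$ such that
\[
\int\chi\phi\,d\omega=\int G\,\Delta(\chi\phi)\,dy
\ge-C_1\big(r^{-s}\omega(B_{3r})+R^{-s}\omega(B_{6R})\big).
\]
Let $\psi$ be a $1$-Lipschitz function with $\one_{B_6}\le\psi\le\one_{B_7}$, and define
\[
f(y)=\chi(y)\phi(y)+C_1\big(r^{-s}\psi(y/r)+R^{-s}\psi(y/R)\big).
\]
Then $\int f\,d\omega\ge0$. Moreover $f$ vanishes outside $B_{7R}$, and
$\Lip f\lesssim r^{-s-1}$.

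\substep{Step 2: The integral against $\mu$.}
We compare $f$ with
\[
F(y)=\int_r^R\one_{B_t}(y)\Big(\lambda-\frac{y\cdot v}{t}\Big)\frac{dt}{t^{s+1}}.
\]
We have $|F|\lesssim r^{-s}$ in $B_r$ and $F=0$ outside $B_R$. In $B_R\setminus B_r$,
the integral formula in \eqref{eq:phi} gives $|F-\phi|\lesssim R^{-s}$. Hence
\[
|f-F|\lesssim r^{-s}\one_{B_{7r}}+R^{-s}\one_{B_{7R}},
\]
and so $\int|f-F|\,d\mu\le C$. By Fubini's theorem, \eqref{eq:touch} and \eqref{eq:AR},
\[
\int F\,d\mu\le\int_r^R\Big(\lambda-b_{0,v}(t)+\frac tR\Big)
\frac{\mu(B_t)}{t^s}\,\frac{dt}{t}
\le-\frac{\varepsilon}{C_0}\log\frac Rr+C_0=-\frac{\Lambda}{C_0}+C_0.
\]
None of the constants above depends on $\Lambda$. So $\int f\,d\mu\le-1$ once
$\Lambda=\Lambda(n,C_0)$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first show that separating functions at all points and scales force dimension drop.
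This is a variant of the iteration in \cite{B87,B96,A20}.

\begin{lemma}\label{lem:drop}
Suppose there is $K$ such that every ball $B(x_0,\rho)$, with $x_0\in E$ and
$0<\rho<\diam E$, has a separating function $f$ with $\Lip f\le K\rho^{-s-1}$. Then
$\dim\omega<s$.
\end{lemma}

\begin{proof}
\textbf{Step 1: A decay estimate.}
We claim that there are $m\ge1$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:decay}
\sum_{P\in\D_m(Q)}\omega(P)^{1/2}\mu(P)^{1/2}\le\gamma\,\omega(Q)^{1/2}\mu(Q)^{1/2}
\qquad\text{for }Q\in\D_k,\ k\ge k_0.
\end{equation}
We may assume that $\omega(Q)>0$. Let $f$ be the separating function for
$B(z_Q,a\ell(Q))$, and put $h=\mu(Q)f$. Then $|h|\le M$ and $\Lip h\le M/\ell(Q)$, with
$M=M(n,C_0,K)\ge1$. Since $h$ vanishes on $E\setminus Q$,
\[
\fint_Qh\,d\omega-\fint_Qh\,d\mu\ge1.
\]
Fix $m$ with $MA4^{-m}\le1/4$, so that $|h-h(z_P)|\le1/4$ on each $P\in\D_m(Q)$. Write
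$p_P=\omega(P)/\omega(Q)$ and $q_P=\mu(P)/\mu(Q)$. Replacing $h$ by $h(z_P)$ on each
$P$, we obtain
\[
\frac12\le\sum_Ph(z_P)(p_P-q_P)\le M\sum_P|p_P-q_P|.
\]
Let $H=\sum_P\sqrt{p_Pq_P}$. By the Cauchy--Schwarz inequality,
\[
\frac1{4M^2}\le\sum_P(\sqrt{p_P}-\sqrt{q_P})^2\,\sum_P(\sqrt{p_P}+\sqrt{q_P})^2
=4(1-H^2).
\]
This is \eqref{eq:decay} with $\gamma=(1-(4M)^{-2})^{1/2}$.

\substep{Step 2: Iteration.}
From \eqref{eq:decay} and $\omega(E)=1$ we get, for $j\ge1$,
\[
\sum_{Q\in\D_{k_0+jm}}\omega(Q)^{1/2}\mu(Q)^{1/2}\le\gamma^j\mu(E)^{1/2}.
\]
Let $S_j$ be the family of cubes $Q\in\D_{k_0+jm}$ with $\omega(Q)>\gamma^{-j}\mu(Q)$,
and let $E_j$ be their union. The other cubes of that generation satisfy
$\omega(Q)\le\gamma^{-j/2}\omega(Q)^{1/2}\mu(Q)^{1/2}$, so
$\omega(E\setminus E_j)\le\gamma^{j/2}\mu(E)^{1/2}$. By the Borel--Cantelli lemma,
$\omega$ is carried by $E_\infty=\limsup_jE_j$.

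On the other hand, $\mu(E_j)\le\gamma^j$. Choose $\eta\in(0,s)$ with
$4^{m\eta}\le\gamma^{-1/2}$. Then
\[
\sum_{Q\in S_j}\ell(Q)^{s-\eta}\lesssim4^{(k_0+jm)\eta}\mu(E_j)
\le4^{k_0\eta}\gamma^{j/2}.
\]
The right side is summable in $j$. Hence $\mathcal H^{s-\eta}(E_\infty)=0$, and
$\dim\omega\le s-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in E$, $|v|=1$ and $0<t<\diam E$. For $y\in B(x,t)$, the number
$|(y-x)\cdot v|$ is the distance from $y$ to the plane $x+v^\perp$, and it is less than
$t$. Therefore
\[
1\ge b_{x,v}(t)\ge\fint_{B(x,t)}\Big(\frac{|(y-x)\cdot v|}{t}\Big)^p\,d\mu(y)
\ge\beta_p(x,t)^p\ge\delta_0^p.
\]
In particular $\frac12\delta_0^p\le\delta_0^p/(1+\delta_0^p)\le\frac12$. The assumption
on $s$ thus gives $s>n-\frac12$, and it also gives
$\varepsilon:=\delta_0^p-\lambda>0$.

Given $B(x_0,\rho)$, apply Proposition~\ref{prop:key} with this $\varepsilon$ to the
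triple from Lemma~\ref{lem:touch}. Since $R\approx\rho$, we obtain a separating
function for $B(x_0,\rho)$ with
$\Lip f\lesssim\exp((s+1)\Lambda/\varepsilon)\rho^{-s-1}$. Lemma~\ref{lem:drop}
completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:bilateral}: the bilateral case}\label{sec:bilateral}

Under \eqref{eq:bilateral}, the set $E$ may lie very close to the tangent plane of a
touching ball. In that case the plane has a hole, and we use a second touching ball
placed in the hole. The two normals are almost orthogonal, so the following lemma
applies.

\begin{lemma}\label{lem:two}
There is $c_1=c_1(n,C_0)\in(0,1)$ such that $b_{x,v}(t)+b_{x,w}(t)\ge c_1$ whenever
$x\in E$, $0<t<\diam E$, and $v,w$ are unit vectors with $|v\cdot w|\le1/2$.
\end{lemma}

\begin{proof}
Let $0<\kappa<1/2$. The points $y\in B(x,t)$ with
$|(y-x)\cdot v|+|(y-x)\cdot w|\le\kappa t$ lie within $2\kappa t$ of the $(n-1)$-plane
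$x+\{v,w\}^\perp$. They are covered by $C\kappa^{1-n}$ balls of radius $\kappa t$, so
their $\mu$-measure is at most
$C\kappa^{s+1-n}t^s\le C\kappa^{1/2}\mu(B(x,t))$. Fix $\kappa$ with
$C\kappa^{1/2}\le1/2$, and take $c_1=\kappa/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bilateral}]
Each term on the left of \eqref{eq:bilateral} is at most $r$, so $\delta_0\le2$. With
$\Lambda$ from Proposition~\ref{prop:key}, put
\[
\varepsilon_2=\frac{c_1}4,\qquad
\tau=\frac{c_1}{64}\exp(-\Lambda/\varepsilon_2),\qquad
\varepsilon_1=\frac1{2C_0^2}\Big(\frac{\tau\delta_0}2\Big)^{n+1}.
\]
Note that $\tau<1/64$ depends only on $n$ and $C_0$, and that
$\varepsilon_1\le\tau\le\varepsilon_2$. We prove the theorem for
$0\le n-s\le\varepsilon_1/2$, which is a range of the required form. In this range
$s\ge n-\frac12$ and $\lambda\le2(n-s)\le\varepsilon_1\le\varepsilon_2$.

Given $B(x_0,\rho)$, let $(x,v,R)$ be the triple from Lemma~\ref{lem:touch}. Set
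$L=x+v^\perp$ and $r=\exp(-\Lambda/\varepsilon_1)R$.

\substep{Case 1:} \emph{For every $t\in[r,R]$ there is $y_t\in E\cap B(x,t/2)$ with
$\dist(y_t,L)\ge\tau\delta_0t$.}
The ball $B(y_t,\tau\delta_0t/2)$ is contained in $B(x,t)$, and its distance to $L$ is
at least $\tau\delta_0t/2$. By \eqref{eq:AR},
\[
b_{x,v}(t)\ge C_0^{-2}\Big(\frac{\tau\delta_0}2\Big)^{s+1}\ge2\varepsilon_1
\ge\lambda+\varepsilon_1.
\]
Proposition~\ref{prop:key} gives a separating function for $B(x,7R)$ with
$\Lip f\lesssim r^{-s-1}$.

\substep{Case 2:} \emph{For some $t\in[r,R]$, every $y\in E\cap B(x,t/2)$ satisfies
$\dist(y,L)<\tau\delta_0t$.}
Applying \eqref{eq:bilateral} in $B(x,t/8)$, we find $z\in L\cap B(x,t/8)$ with
\[
\delta_0t/16\le R':=\dist(z,E)<t/8.
\]
Let $(x',w,R')$ be the touching triple produced by $z$. Since
$B(x',R')\subset B(x,t/2)$, all points of $E\cap B(x',R')$ are within $16\tau R'$ of
$L$. This has two consequences. First, as $z\in L$,
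\[
|v\cdot w|=\frac{\dist(x',L)}{R'}\le16\tau\le\frac12.
\]
Second, with $r'=\exp(-\Lambda/\varepsilon_2)R'$,
\[
b_{x',v}(u)\le\frac{32\tau R'}{u}\le\frac{c_1}2\qquad\text{for }u\in[r',R'].
\]
By Lemma~\ref{lem:two}, $b_{x',w}(u)\ge c_1/2\ge\lambda+\varepsilon_2$ for these $u$.
Proposition~\ref{prop:key} gives a separating function for
$B(x',7R')\subset B(x,8R)$ with $\Lip f\lesssim(r')^{-s-1}$, and here
$r'\gtrsim\delta_0r$.

\vspace{1ex}
In both cases $B(x_0,\rho)$ has a separating function with $\Lip f\le K\rho^{-s-1}$,
where $K$ depends only on $n$, $C_0$ and $\delta_0$. By Lemma~\ref{lem:drop},
$\dim\omega<s$.
\end{proof}

\end{document}
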